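\documentclass[12pt, onecolumn]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{mathtools}
\usepackage[margin=25truemm]{geometry}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem*{ThmFour}{Theorem~\ref{thm:four}}
\newtheorem*{ThmK}{Theorem~\ref{thm:k}}

\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\alt}{\operatorname{alt}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\eqlab}[2]{\overset{(\mathrm{#1})}{#2}}
\newcommand{\wrd}[5]{\texttt{#1\underline{#2}#3\underline{#4}#5}}
\newcommand{\RR}{\texttt{R}}
\newcommand{\YY}{\texttt{Y}}
\numberwithin{equation}{section}

\title{The Computational Complexity of Connect Four}
\author{Claude}
\date{Autonomous unpublished manuscript}

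\begin{document}
\maketitle

\begin{abstract}
In \textsc{Connect Four}, two players drop stones into the columns of an upright board until one of them has four in a row.
The game on the $7 \times 6$ board was solved in 1988, and five-in-a-row without gravity has been known to be \textsf{PSPACE}-complete since 1980.
The complexity of \textsc{Connect Four} on boards of arbitrary size has remained open.
We prove that deciding whether a given position is a win for the player to move is \textsf{PSPACE}-complete, even for positions that arise by legal play from the empty board.
We also prove the same for \textsc{Connect-$k$} for every fixed $k \geq 5$.
The proofs adapt a device from Hashimoto's work on the Ungar games: a move that exposes an immediate win is never made, so everything behind it drops out of the game.
\end{abstract}

\section{Introduction}
\label{sec:intro}

\subsection{Background}
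For a positive integer $k$, \textsc{Connect-$k$} is the following game between two players, Red and Yellow.
\begin{quote}
The board is an upright rectangular grid, and the players move alternately.
A move puts a stone of the mover's color on the lowest empty cell of some column.
The first player to own $k$ consecutive cells horizontally, vertically, or diagonally wins.
If the board fills up before this happens, the game is drawn.
\end{quote}
Red moves first from the empty board.
The case $k = 4$ is the well-known board game \textsc{Connect Four}.

Allis \cite{All88} and, independently, Allen \cite{All10} showed that the first player wins on the standard $7 \times 6$ board, and Tromp \cite{Tro08} solved several other small boards.
On boards of arbitrary size, the problem of deciding who wins a given position lies in \textsf{PSPACE}, since each move fills a cell.
For five-in-a-row \emph{without} gravity, Reisch \cite{Rei80} proved a matching lower bound in 1980.
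With gravity, to our knowledge not even \textsf{NP}-hardness has been proved, and the following question has remained open:
\begin{quote}
Is \textsc{Connect Four} on boards of arbitrary size \textsf{PSPACE}-complete?
\end{quote}
The usual method for board games, which draws a planar graph or circuit on the board, meets two obstacles here.
Every cell above an empty cell is empty, so gadgets cannot be placed one above another.
Also, there are no neutral stones, so the walls between gadgets create threats of their own.

\subsection{Contribution and Organization}
We show that the answer is yes, and that it stays so for longer lines.
A position is given by listing the contents of all cells and the player to move.
It is \emph{reachable} if it arises by legal play from the empty board.

\begin{ThmFour}
Deciding whether Red, who is to move, has a winning strategy in a given position of \textsc{Connect Four} is \textsf{PSPACE}-complete.
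The problem is \textsf{PSPACE}-hard even for reachable positions in which one of the two players has a winning strategy.
\end{ThmFour}

\begin{ThmK}
For every fixed $k \geq 5$, both statements of Theorem~\ref{thm:four} hold for \textsc{Connect-$k$}.
\end{ThmK}

Since the hard positions are never drawn, it is equally hard to decide whether Red can avoid losing.
We make no claim about the outcome of the empty board, or about $k = 3$.

Our starting point is Hashimoto's proof that the Ungar game on distributive lattices is \textsf{PSPACE}-complete \cite{Has26}.
In that proof, unintended moves are punished by exposing a node that gives the opponent a win.
Moreover, a node whose removal is always punished in this way can be deleted together with everything behind it \cite[Lemma~6]{Has26}.
We use the same principle to deal with gravity: we freeze a column just above the one cell that we need, and the empty cells higher up then play no role.
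The game becomes a contest over spare moves, whose number is decided by the ownership of a few cells.
The simultaneous-move gadget of \cite{Has26} is not available when a move places a single stone, and we replace it by a weighting argument.

Section~\ref{sec:preliminaries} fixes the terminology and analyzes two auxiliary games.
Section~\ref{sec:main} reduces both theorems to the existence of one gadget.
The gadget is built for $k = 4$ in Section~\ref{subsec:four} and for $k \geq 5$ in Section~\ref{subsec:k}.
All case checks are given in full and can be done by hand.

\subsection{Related Works}
It is classical that one must not play directly below an opposing threat in \textsc{Connect Four}.
The resulting zugzwangs, and their dependence on the parity of the rows, are central to Allis's analysis \cite{All88}.
Yamaguchi et al.\ \cite{YYTK12} proved that the game on an infinite board is a draw.
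Avadhanam and Jena \cite{AJ21} studied \textsc{Tic-Tac-Toe} with gravity in higher dimensions.
Hsieh and Tsai \cite{HT07} extended Reisch's theorem to a wider family of $k$-in-a-row games, again without gravity.

The closest complexity results are those of Bagan et al.\ \cite{BDG24}, who introduced \emph{poset positional games} as an abstraction of \textsc{Connect Four}.
They proved \textsf{PSPACE}-completeness for Maker--Breaker games on posets of width two and for Maker--Maker games on posets of height two, and they gave algorithms for some games on disjoint chains.
Their reductions choose the poset and the winning sets freely.
In \textsc{Connect Four}, both are dictated by the grid.

Our auxiliary games follow the work on sums of small games by Morris \cite{Mor81}, Yedwab \cite{Yed85}, and Moews \cite{Moe93}, which Wolfe \cite{Wol02} applied to \textsc{Go} endgames.
From this work we take the idea that an urgent move selects a smaller follow-up move, so that the final score is an alternating sum of selected numbers.
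Our numbers become heights on the board and must be polynomially bounded, so we prove the versions that we need from scratch.

\section{Preliminaries}
\label{sec:preliminaries}

Fix $k \geq 4$, and write $[n] \coloneqq \{1, \ldots, n\}$.
The cell in column $x$ and row $y$ is denoted by $(x, y)$, and the bottom row is row $0$.
A \emph{line} is a set of $k$ consecutive cells in a horizontal, vertical, or diagonal direction.
It is \emph{monochromatic} if all its cells hold stones of one color.

\begin{definition}
The lowest empty cell of a column is \emph{available}.
An empty cell is a \emph{threat} of a player if a stone of that player on it would complete a monochromatic line.
A position is \emph{quiet} if no available cell is a threat of either player.
An available cell of a quiet position is \emph{frozen} if, whichever player fills it, the other player can force a win by moves each of which either wins or leaves an available threat of the mover.
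\end{definition}

A threat need not be available, and it remains a threat as long as it is empty.
For example, an available cell of a quiet position is frozen if the cell above it is a threat of both players.

To build walls, we describe stones relative to the parity of their rows.
A stone has \emph{type A} if it is red in an even row or yellow in an odd row, and \emph{type B} otherwise.
An \emph{A-column} is a full column of stones of type A, and a \emph{B-column} is defined likewise.
Both kinds are called \emph{plain}.

\begin{lemma}
\label{lem:plain}
A line can never become monochromatic in any of the following cases.
\begin{enumerate}[(i)]
\item It is horizontal and meets an A-column and a B-column.
\item It is diagonal and meets two adjacent plain columns of the same type.
\item It is diagonal and meets an A-column and a B-column at even distance.
\end{enumerate}
\end{lemma}
\begin{proof}
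The type is constant along a monochromatic horizontal line, and it alternates along a monochromatic diagonal line.
\end{proof}

A \emph{block} is a position whose two leftmost columns are B-columns and whose two rightmost columns are A-columns.
The next lemma lets us analyze blocks separately and disregard the cells above a frozen cell.
It plays the role of \cite[Lemma~6]{Has26}.

\begin{lemma}
\label{lem:block}
Let $P$ consist of blocks of equal height placed side by side.
Then no line that meets two blocks can become monochromatic.
If $P$ is quiet, then a player who fills a cell that is frozen in its own block loses.
\end{lemma}
\begin{proof}
The four columns around a boundary between blocks have types A, A, B, B.
A line that crosses the boundary meets the middle two of them and at least one of the outer two, so Lemma~\ref{lem:plain} applies.

After a frozen cell is filled, the other player follows the winning strategy inside that block.
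A reply outside the block does not win, because the other blocks are quiet and untouched.
Such a reply also leaves the available threat in place, and therefore loses at once.
\end{proof}

We turn to the two auxiliary games.
For a multiset $M$ of non-negative integers $x_1 \geq x_2 \geq \cdots$, let
\[
\alt(M) \coloneqq x_1 - x_2 + x_3 - x_4 + \cdots.
\]
This value does not change when a zero, or a pair of equal numbers, is deleted from $M$.
The first game is \textsc{Alternating Sum}.
\begin{quote}
An instance is a list of $N$ pairs of non-negative integers, where $N$ is odd, and an integer $\theta \geq 0$.
All numbers are written in unary.
Red owns the odd rounds, and Yellow owns the even rounds.
In round $t = 1, \ldots, N$, the owner selects one number of the $t$-th pair.
Red wins if the multiset $M$ of selected numbers satisfies $\alt(M) \leq \theta$, and Yellow wins otherwise.
\end{quote}

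\begin{lemma}
\label{lem:alt}
Deciding whether Red wins \textsc{Alternating Sum} is \textsf{PSPACE}-hard.
\end{lemma}
\begin{proof}
It is \textsf{PSPACE}-complete to decide the truth of a formula $Q_1 \xi_1 \cdots Q_\ell \xi_\ell \, (C_1 \land \cdots \land C_m)$, where $\ell, m \geq 1$, each $Q_i$ is a quantifier, and each $C_j$ is a non-empty clause \cite{SM73}.
We first express the satisfaction of the clauses by matchings, and then express matchings by alternating sums.

Define a bipartite graph $\Gamma$ as follows.
Its left vertices are $c_j, d_j$ for $j \in [m]$ and $e_i$ for $i \in [\ell]$.
Its right vertices are $p_j$ for $j \in [m]$ and the $2\ell$ literals.
The vertex $d_j$ is adjacent only to $p_j$.
The vertex $c_j$ is adjacent to the literals of $C_j$ and to every $p_{j'}$ with $j' \neq j$.
Each $e_i$ is adjacent to all right vertices.

For a truth assignment $\tau$ and a set $J \subseteq [m]$, let $T(\tau, J)$ consist of the literals true under $\tau$, the $c_j$ with $j \in J$, the $d_j$ with $j \notin J$, and all $e_i$ and $p_j$.
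This set has $\theta \coloneqq \ell + m$ vertices on each side.
The vertices $e_i$ can be matched to any $\ell$ right vertices, so $T(\tau, J)$ has a perfect matching if and only if its $m$ vertices of the form $c_j$ or $d_j$ can be matched within it.
\begin{itemize}
\item The case $|J| \neq 1$: They can be matched. Match $d_j$ to $p_j$ for $j \notin J$, and match the $c_j$ to the $p_j$ for $j \in J$ by a cyclic shift of $J$.
\item The case $J = \{j\}$: Every $p_{j'}$ with $j' \neq j$ is needed for $d_{j'}$. Hence they can be matched if and only if $\tau$ satisfies $C_j$.
\end{itemize}
Thus $\tau$ satisfies all clauses if and only if $T(\tau, J)$ has a perfect matching for every $J$.

Number the edges of $\Gamma$ by $1, 2, \ldots$.
The $q$-th edge gives the \emph{slot} $3q$ to its left end and the slot $3q + 1$ to its right end.
Two slots differ by $1$ exactly when they come from the same edge.
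No vertex is isolated, so we may fix one slot $s(v)$ of each vertex $v$.
We list the following pairs in this order.
\begin{enumerate}[(1)]
\item For $i = 1, \ldots, \ell$, the pair $(s(\xi_i), s(\bar{\xi}_i))$, owned by Red if $Q_i = \exists$ and by Yellow otherwise.
\item For each $j \in [m]$, the pair $(s(c_j), s(d_j))$, owned by Yellow.
\item For each vertex $v$ of the form $e_i$ or $p_j$, the pair $(s(v), s(v))$, owned by Red.
\item For each vertex $v$ and each slot $x \neq s(v)$ of $v$, the two pairs $(s(v), s(v))$ and $(s(v), x)$, owned by Red.
\end{enumerate}
We insert pairs $(0, 0)$ so that the owners alternate, beginning and ending with Red.
With the threshold $\theta$, this is an instance of polynomial size.

Let $Z$ be the set of slots selected an odd number of times, so that $\alt(M) = \alt(Z)$ at the end.
The selections in (1) and (2) define $\tau$ and $J$.
After (3), we have $Z = \{s(v) : v \in T\}$, where $T \coloneqq T(\tau, J)$.
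Each step of (4) lets Red either leave $Z$ unchanged or toggle both $s(v)$ and $x$.
Therefore the sets that Red can reach are exactly those that contain an odd number of slots of each $v \in T$ and an even number of slots of each $v \notin T$.

Such a set $Z$ has even size at least $|T| = 2\theta$.
Its elements are distinct integers, so
\[
\alt(Z) \geq |Z|/2 \geq \theta.
\]
Equality holds throughout if and only if $Z$ consists of both slots of each of $\theta$ edges.
By the parity conditions, these edges form a perfect matching of $T$, and conversely every perfect matching of $T$ gives such a set.
Hence Red can win in (4) if and only if $T$ has a perfect matching.
It follows that Red wins from the end of (1) if and only if $\tau$ satisfies all clauses, so Red wins the game if and only if the formula is true.
\end{proof}

In \textsc{Connect-$k$}, nothing prescribes the order of the rounds.
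The second game enforces it by weights.
Given an instance of \textsc{Alternating Sum}, put $n \coloneqq 3N$.
Denote the $t$-th pair by $(u_{3t-2}, u_{3t-1})$, and put $u_{3t} \coloneqq 0$.
Define
\begin{gather*}
U \coloneqq u_1 + \cdots + u_n, \qquad D \coloneqq U + \theta + 1,\\
w_{3t-2} = w_{3t-1} \coloneqq (2N - 2t + 2) D, \qquad w_{3t} \coloneqq (2N - 2t + 1) D \qquad (t \in [N]),\\
W \coloneqq w_1 + w_3 + w_5 + \cdots + w_n.
\end{gather*}
The \emph{token game} of the instance is as follows.
\begin{quote}
There are $2n$ tokens $g_i, f_i$ for $i \in [n]$.
Starting with Red, the players alternately claim an unclaimed token or pass, until all tokens are claimed.
The index $i$ scores $0$ if Yellow owns $g_i$.
It scores $w_i - u_i$ if Red owns $g_i$ but not $f_i$, and $w_i + u_i$ if Red owns both.
The \emph{score} $\sigma$ is the sum over all $i$.
\end{quote}

\begin{lemma}
\label{lem:token}
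If Red wins the instance of \textsc{Alternating Sum}, then Red can ensure $\sigma \geq W - \theta$ without ever passing.
Otherwise, Yellow can ensure $\sigma \leq W - \theta - 1$ without ever passing.
\end{lemma}
\begin{proof}
Let $X$ be the winner of \textsc{Alternating Sum}, and let $X'$ be the opponent.
We call $w_i$ the \emph{weight} of $g_i$, and we give each $f_i$ weight $0$.
The \emph{share} of Red is $W$, and that of Yellow is $w_2 + w_4 + \cdots + w_{n-1}$.
The score differs from the total weight claimed by Red by at most $U$.
By the choice of $D$, the player $X$ therefore succeeds whenever the weight claimed by $X$ exceeds the share of $X$ by at least $D$.

The strategy of $X$ proceeds in stages $t = 1, \ldots, N$ of three moves each.
At the start of stage $t$, exactly $g_1, \ldots, g_{3t-3}$ are claimed, and the owner of round $t$ is to move.
Call $g_{3t-2}$ and $g_{3t-1}$ the \emph{twins}.
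Each player will obtain one twin, and we regard $u_i$ as selected if Red obtains the twin $g_i$.
\begin{itemize}
\item The case where $X$ owns the round: $X$ claims the twin that leads to the selection prescribed by the winning strategy. Then $X'$ is expected to claim the other twin, and $X$ claims $g_{3t}$.
\item The case where $X'$ owns the round: $X'$ is expected to claim one of $g_{3t-2}, g_{3t-1}, g_{3t}$. Then $X$ claims an unclaimed twin, and $X'$ is expected to claim the last of the three. The resulting selection is treated as the move of $X'$ in round $t$.
\end{itemize}
In both cases the owner collects $w_{3t-2} + w_{3t}$ and the other player collects $w_{3t-1}$, in agreement with their shares.

Suppose that $X'$ makes an unexpected move, possibly a pass.
Let $v_1 \geq v_2 \geq \cdots$ be the weights of the tokens unclaimed just before that move, padded with zeros.
In each of the situations above, $X$ needs exactly $v_2 + v_4 + \cdots$ more to reach the share of $X$.
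From now on, $X$ always claims a heaviest token.
The $j$-th such claim has weight at least $v_{2j}$, since at most $2j - 1$ of these tokens have been claimed before it.
One of the claims is better by at least $D$:
\begin{itemize}
\item If the unexpected move opens the stage, then it leaves the three heaviest tokens. The second claim of $X$ has weight at least $v_3 \geq v_4 + D$.
\item Otherwise, the expected token has weight $v_1 \geq v_2 + D$, and $X$ claims it first.
\end{itemize}
Hence $X$ succeeds.

Suppose instead that all stages go as expected.
Then Red has claimed weight exactly $W$, and Yellow is to move because $n$ is odd.
Let $x_1 \geq \cdots \geq x_N$ be the selected numbers, and let $M$ be their multiset.
Give $f_i$ the \emph{value} $u_i$ if Red owns $g_i$, and the value $0$ otherwise.
Apart from zeros, the values are the numbers in $M$.
The final score is $W$, plus the value claimed by Red, minus the value claimed by Yellow.
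By always claiming a most valuable token, Yellow can secure $x_1 + x_3 + \cdots$, and Red can secure $x_2 + x_4 + \cdots$.
If $X$ is Red, this gives $\sigma \geq W - \alt(M) \geq W - \theta$.
If $X$ is Yellow, it gives $\sigma \leq W - \alt(M) \leq W - \theta - 1$.
\end{proof}

\section{Main Results}
\label{sec:main}

Both reductions use a single kind of gadget.
It supplies one player with spare moves, and the colors of two cells decide how many.
We first list its properties and show that they suffice.

\begin{definition}
\label{def:gadget}
Let $0 \leq \alpha, \beta \leq h - 4$ be integers with $\alpha$ even and $\beta$ odd.
Consider a block with rows $0, \ldots, 3h$ in which all but three columns are full.
One of the three, the \emph{shaft}, is empty.
The other two are the \emph{key columns}, and their available cells, which lie below row $3h$, are the \emph{$\alpha$-key} and the \emph{$\beta$-key}.

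A \emph{regular state} is obtained by filling any of the two keys with any colors, and filling any number of the lowest cells of the shaft as follows.
A cell in a row $y < 3h$ is yellow if $y \equiv 1 \pmod 3$ and red otherwise.
The \emph{top cell}, in row $3h$, may have either color.

The block is a \emph{red $(\alpha, \beta)$-gadget} if every regular state has the following properties.
\begin{enumerate}[({G}1)]
\item There is no monochromatic line.
\item An empty cell of the shaft in row $y$ is a threat of Red if and only if $y \equiv 1 \pmod 3$.
It is a threat of Yellow if and only if $y = 3\gamma + 3$ for some $\gamma \in \{\alpha, \beta\}$ such that the $\gamma$-key is yellow.
\item The available cells of the key columns are not threats.
\item If the state is quiet, then the cell directly above a filled key is frozen.
\end{enumerate}
\end{definition}

Reflecting a red gadget $G$ from left to right and exchanging the colors gives another block $\bar{G}$.
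We call it a \emph{yellow gadget}; it satisfies (G1)--(G4) with the colors exchanged.
The \emph{owner} of a gadget is the player of its color.
The \emph{capacity} of a gadget is the minimum of $h$ and those $\gamma \in \{\alpha, \beta\}$ for which the $\gamma$-key holds a stone of the owner's opponent.
Let $\capa(X)$ be the total capacity of the gadgets owned by a player $X$.

For $j \in [h]$, the cells of a shaft in rows $3j-3$, $3j-2$, and $3j-1$ form its $j$-th \emph{unit}.
The opponent cannot safely start a unit.
The owner can fill its first cell, force the opponent to fill the second, and then fill the third, which amounts to a pass.
The capacity is the number of units that the owner can safely use in this way.

Given a row of gadgets, the \emph{key game} is the game in which the players alternately fill an empty key or pass, until all keys are filled.

\begin{lemma}
\label{lem:simulate}
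Let $P$ consist of $r$ gadgets with the same $h$, placed side by side, each in a regular state with an empty shaft.
Suppose that $q$ keys are empty and that all parameters $\alpha, \beta$ are at least $q$.
Let $X$ be a player with opponent $X'$.
If $X$ can ensure
\[
\capa(X) > \capa(X') + r
\]
at the end of the key game without ever passing, then $X$ wins $P$, where the same player moves first in both games.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:block}, only lines inside a single gadget matter.
Call a position \emph{settled} if the following three conditions hold.
\begin{itemize}
\item Every gadget is in a regular state.
\item The number of completed units in each shaft is at most the capacity of its gadget.
\item Every partly filled unit lies in a shaft of $X'$ and contains two stones.
\end{itemize}
The position $P$ is settled.
In a settled position, the available cell of a shaft of capacity $c$ lies in a row $y \leq 3c + 2$ with $y \not\equiv 1 \pmod 3$.
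Hence settled positions are quiet by (G2) and (G3).
We divide the play into alternating \emph{turns}, each of which starts from a settled position.

In a turn of $X$, if some key is empty, then $X$ fills a key according to the strategy for the key game.
Otherwise, $X$ chooses a shaft of $X$ with fewer completed units than its capacity, and fills the first cell of the next unit.
We show below that such a shaft exists.
By (G2) and (G3), the second cell is now a threat of $X$, while $X'$ has no available threat.
So $X'$ must fill the second cell or lose, and $X$ ends the turn by filling the third.

In a turn of $X'$, no move wins at once, since the position is quiet.
The possible moves are as follows.
\begin{enumerate}[(a)]
\item $X'$ fills a key. This ends the turn.
\item $X'$ fills the cell above a filled key. Then $X$ wins by (G4) and Lemma~\ref{lem:block}.
\item $X'$ fills the first cell of a unit in a shaft of $X$. Then $X$ wins on the second cell by (G2).
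\item $X'$ fills the first cell of a unit in a shaft of $X'$. Then $X$ fills the second cell. The position is settled again, and the turn of $X'$ continues.
\item $X'$ fills the third cell of a unit in a shaft of $X'$, whose capacity is $c$. If this is the $(c+1)$-th unit, then $c < h$, and $X$ wins in row $3c + 3$ by (G2). Otherwise, the turn ends and counts as a pass.
\item $X'$ fills the top cell of a shaft. The turn ends and counts as a pass.
\end{enumerate}

We check that filling a key keeps the position settled.
As long as some key is empty, $X$ has finished fewer than $q$ turns, so $X'$ has finished at most $q$.
Hence no shaft has more than $q$ completed units, while no capacity ever drops below $q$.
Thus, unless $X$ wins earlier, the turns form a play of the key game, and $\capa(X) > \capa(X') + r$ holds once all keys are filled.

From then on, $X'$ can pass at most $\capa(X')$ times by (e) and at most $r$ times by (f).
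The $j$-th turn of $X$ after the keys are filled is preceded by at least $j - 1$ passes, so
\[
j \leq \capa(X') + r + 1 \leq \capa(X).
\]
At that time $X$ has completed only $j - 1$ units, so the required shaft exists.

Therefore $X$ can always follow the strategy, and $X'$ never wins.
The board is not full while all gadgets are regular, so there is no draw either.
Since the game is finite, $X$ wins.
\end{proof}

\begin{proposition}
\label{prop:reduction}
Suppose that red $(\alpha, \beta)$-gadgets for \textsc{Connect-$k$} can be constructed in time polynomial in $h$, for all parameters allowed in Definition~\ref{def:gadget}.
Then deciding whether Red, who is to move, wins a given position is \textsf{PSPACE}-complete.
The hardness holds for reachable positions in which one of the players has a winning strategy.
\end{proposition}
\begin{proof}
The depth of the game tree is at most the number of cells, so a depth-first search needs only polynomial space.

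For the hardness, take an instance of \textsc{Alternating Sum}, with $n, u_i, w_i, W$ as in its token game.
Note that $n \geq 3$, $u_i < w_i \leq W$, and $\theta < W$.
Put
\[
\Lambda \coloneqq 16n, \qquad h \coloneqq 2\Lambda W + 2n + 6, \qquad K \coloneqq \Lambda(W - \theta) - 8n,
\]
and define
\begin{align*}
\alpha_0 &\coloneqq h - 4, & \beta_0 &\coloneqq h - 5 - K,\\
\alpha_i &\coloneqq h - 4 - 2\Lambda u_i, & \beta_i &\coloneqq h - 5 - \Lambda(w_i + u_i) \qquad (i \in [n]).
\end{align*}
Every $\alpha_i$ is even, every $\beta_i$ is odd, and $2n < \beta_i < \alpha_i \leq h - 4$.
Let $G_i$ be a red $(\alpha_i, \beta_i)$-gadget, and let $P_0$ consist of
\[
G_0, G_1, \ldots, G_n, \bar{G}_n, \ldots, \bar{G}_1, \bar{G}_0
\]
in this order.
We obtain $P$ from $P_0$ by filling some of the keys.
\begin{itemize}
\item In $\bar{G}_i$ for $i \in [n]$, the $\beta_i$-key is red and the $\alpha_i$-key is yellow. The capacity is $\beta_i$.
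\item In both $G_0$ and $\bar{G}_0$, the $\alpha_0$-key is red and the $\beta_0$-key is yellow. The capacities are $\beta_0$ and $\alpha_0$, respectively.
\end{itemize}
Red is to move in $P$.
The instance is written in unary, so $h$ is polynomially bounded and $P$ is constructed in polynomial time.

The position $P$ is reachable.
Indeed, reflection of the board pairs each stone in the left half of $P_0$ with a stone of the other color in the right half.
Play these pairs row by row from the bottom, the red stone of each pair first.
Then play the filled keys of $P$, which also come in pairs of different colors.
By (G1) and Lemma~\ref{lem:block}, no monochromatic line appears.

The empty keys of $P$ are the $2n$ keys of $G_1, \ldots, G_n$.
Identify the $\beta_i$-key of $G_i$ with $g_i$ and its $\alpha_i$-key with $f_i$.
The key game then has the same moves as the token game.
The final capacity $c_i$ of $G_i$ satisfies
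\[
c_i - \beta_i =
\begin{cases}
0 & \text{if Yellow owns $g_i$},\\
\Lambda(w_i - u_i) + 1 & \text{if Red owns $g_i$ but not $f_i$},\\
\Lambda(w_i + u_i) + 5 & \text{if Red owns both}.
\end{cases}
\]
Let $\Delta \coloneqq \capa(\text{Red}) - \capa(\text{Yellow}) = \sum_{i \in [n]} (c_i - \beta_i) - K - 1$.
Then
\begin{equation}
\Lambda\sigma - K - 1 \leq \Delta \leq \Lambda\sigma + 5n - K - 1. \label{eq:delta}
\end{equation}
If Red wins \textsc{Alternating Sum}, then Red can ensure
\[
\Delta \eqlab{A}\geq \Lambda(W - \theta) - K - 1 = 8n - 1 > 2n + 2,
\]
and otherwise Yellow can ensure
\[
\Delta \eqlab{B}\leq \Lambda(W - \theta - 1) + 5n - K - 1 = -3n - 1 < -(2n + 2),
\]
where (A) and (B) combine \eqref{eq:delta} with the two cases of Lemma~\ref{lem:token}.
Neither strategy passes.
By Lemma~\ref{lem:simulate} with $r = 2n + 2$ and $q = 2n$, the winner of \textsc{Alternating Sum} wins $P$.
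The hardness now follows from Lemma~\ref{lem:alt}.
\end{proof}

It remains to construct the gadgets.
In both constructions the shaft is column $0$.
For each even $\gamma \geq 0$, we define a \emph{wing} $H(\gamma)$, which is a pattern on some columns $1, 2, \ldots$ and all rows $y \in \mathbb{Z}$.
For $x > 0$, the cell $(x, y)$ of the gadget copies the cell $(x, y)$ of $H(\alpha)$, and the cell $(-x, y)$ copies the cell $(x, y - 3)$ of $H(\beta - 1)$.
Only the rows $0, \ldots, 3h$ are kept.

The shift by three rows preserves the color pattern of the shaft and exchanges the types A and B.
It also sends row $3(\beta - 1) + 3$ to row $3\beta + 3$.
Each wing will end with two A-columns, so the result is a block.
Column $1$ will have period $6$ and will not depend on $\gamma$.
Hence the map $(x, y) \mapsto (-x, y - 3)$ takes the columns $x \leq 1$ to the pattern that the columns $x \geq -1$ would have for $\alpha = \beta - 1$.
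We refer to this as \emph{the symmetry}.

\subsection{The \textsf{PSPACE}-completeness for $k = 4$}
\label{subsec:four}

For $k = 4$, only two columns fit between the shaft and a key column, and we use diagonal lines to create the threats in the shaft.

\begin{theorem}
\label{thm:four}
Deciding whether Red, who is to move, has a winning strategy in a given position of \textsc{Connect Four} is \textsf{PSPACE}-complete.
The problem is \textsf{PSPACE}-hard even for reachable positions in which one of the two players has a winning strategy.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:reduction}, it suffices to construct the gadgets.
For even $\gamma$, put $z \coloneqq 3\gamma + 6$, so that $z \equiv 0 \pmod 6$.
The wing $H(\gamma)$ consists of columns $1, \ldots, 7$ of the periodic pattern in Table~\ref{tab:pattern}, with two changes.
\begin{itemize}
\item Column $3$ is the key column. It is empty from row $z$ upward, so the key is $(3, z)$.
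\item The cell $(5, z)$ is recolored red, and the cell $(5, z + 1)$ is recolored yellow.
\end{itemize}
The table also shows the resulting column $-1$ and the regular colors of the shaft.

\begin{table}[htbp]
\centering
\begin{tabular}{c|cc|ccccccc}
$y \bmod 6$ & $x=-1$ & $0$ & $1$ & $2$ & $3$ & $4$ & $5$ & $6$ & $7$\\
\hline
$5$ & \RR & \RR & \RR & \YY & \YY & \YY & \RR & \YY & \YY\\
$4$ & \RR & \YY & \YY & \RR & \RR & \YY & \RR & \RR & \RR\\
$3$ & \YY & \RR & \RR & \RR & \YY & \RR & \YY & \YY & \YY\\
$2$ & \RR & \RR & \RR & \YY & \RR & \YY & \YY & \RR & \RR\\
$1$ & \YY & \YY & \RR & \YY & \YY & \RR & \RR & \YY & \YY\\
$0$ & \RR & \RR & \YY & \RR & \RR & \YY & \YY & \RR & \RR
\end{tabular}
\caption{The periodic pattern for $k = 4$, where \RR{} is red and \YY{} is yellow}
\label{tab:pattern}
\end{table}

We verify (G1)--(G4), assuming at first that the top cell of the shaft is empty.
Every line lies within the columns $x \geq -1$ or within the columns $x \leq 1$.
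By the symmetry, it is enough to examine the former, with $\gamma = \alpha$.

\emph{Vertical lines.}
No column of Table~\ref{tab:pattern}, read cyclically, has four equal consecutive entries.
After the recoloring, rows $z - 3, \ldots, z + 4$ of column $5$ read \texttt{YRRRYYYR}.
Any three consecutive stones of the shaft include both colors, and $(3, z - 2)$ and $(3, z - 1)$ have different colors.
Hence vertical lines are not monochromatic, and they create no threat in the shaft or on $(3, z)$ or $(3, z + 1)$.

\emph{Other lines.}
For $s \in \{0, 1, -1\}$, let $L_s(y)$ be the sequence of the nine cells $(x, y + sx)$ with $x = -1, \ldots, 7$.
Each line under consideration consists of four consecutive cells of some $L_s(y)$.
Table~\ref{tab:words} gives the colors of these sequences in the periodic pattern.
Table~\ref{tab:local} gives their colors after the two changes, for all sequences through $(3, z)$, $(3, z + 1)$, $(5, z)$, or $(5, z + 1)$, and for $L_0(z + 2)$.
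In a regular state, each sequence is obtained by erasing some letters from its word in Table~\ref{tab:local} if it is listed there, and from its word in Table~\ref{tab:words} otherwise.

\begin{table}[htbp]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|ccc}
$y \bmod 6$ & $L_0(y)$ & $L_1(y)$ & $L_{-1}(y)$\\
\hline
$0$ & \wrd{R}{R}{YR}{R}{YYRR} & \wrd{R}{R}{RY}{Y}{YRRY} & \wrd{Y}{R}{RR}{Y}{YRRY}\\
$1$ & \wrd{Y}{Y}{RY}{Y}{RRYY} & \wrd{R}{Y}{RR}{R}{YYYR} & \wrd{R}{Y}{YY}{R}{RYYR}\\
$2$ & \wrd{R}{R}{RY}{R}{YYRR} & \wrd{Y}{R}{RR}{Y}{YRRY} & \wrd{Y}{R}{RR}{Y}{YYRY}\\
$3$ & \wrd{Y}{R}{RR}{Y}{RYYY} & \wrd{R}{R}{YY}{R}{RYYR} & \wrd{R}{R}{RY}{R}{YRYR}\\
$4$ & \wrd{R}{Y}{YR}{R}{YRRR} & \wrd{Y}{Y}{RR}{Y}{YYRY} & \wrd{R}{Y}{RY}{Y}{YRRY}\\
$5$ & \wrd{R}{R}{RY}{Y}{YRYY} & \wrd{R}{R}{YY}{R}{RRYR} & \wrd{R}{R}{YR}{R}{RYYR}
\end{tabular}
\caption{Rows and diagonals of the periodic pattern, with columns $0$ and $3$ underlined}
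\label{tab:words}
\end{table}

\begin{table}[htbp]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|c|c}
sequence & cell in column $3$ & colors\\
\hline
$L_0(z)$ & $(3, z)$ & \wrd{R}{R}{YR}{?}{YRRR}\\
$L_1(z-3)$ & $(3, z)$ & \wrd{R}{R}{YY}{?}{RYYR}\\
$L_{-1}(z+3)$ & $(3, z)$ & \wrd{R}{R}{RY}{?}{YRYR}\\
\hline
$L_0(z+1)$ & $(3, z+1)$ & \wrd{Y}{Y}{RY}{.}{RYYY}\\
$L_1(z-2)$ & $(3, z+1)$ & \wrd{Y}{Y}{RR}{.}{YYRY}\\
$L_{-1}(z+4)$ & $(3, z+1)$ & \wrd{R}{Y}{RY}{.}{YRRY}\\
\hline
$L_0(z+2)$ & $(3, z+2)$ & \wrd{R}{R}{RY}{.}{YYRR}\\
$L_{-1}(z+5)$ & $(3, z+2)$ & \wrd{R}{R}{YR}{.}{RRYR}\\
\hline
$L_{-1}(z+6)$ & $(3, z+3)$ & \wrd{Y}{R}{RR}{.}{YYRY}\\
$L_1(z-5)$ & $(3, z-2)$ & \wrd{R}{Y}{RR}{R}{YRYR}\\
$L_1(z-4)$ & $(3, z-1)$ & \wrd{Y}{R}{RR}{Y}{YYRY}
\end{tabular}
\caption{The sequences near the key, where \texttt{?} is the key and a dot is an empty cell}
\label{tab:local}
\end{table}

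(G1) No word in either table has four equal consecutive letters, whichever color the key has.

(G2) By the previous observation, a threat in the shaft can arise only if changing the first underlined letter of a word produces four equal consecutive letters.
This happens in exactly two cases.
\begin{itemize}
\item The word is $L_1(y)$ with $y \equiv 1 \pmod 6$. The cells $(-1, y - 1)$, $(1, y + 1)$, and $(2, y + 2)$ are red. They lie on the board whenever $(0, y)$ does, because then $1 \leq y \leq 3h - 2$. So $(0, y)$, if empty, is a threat of Red.
\item The word is $L_1(z - 3)$ and the key is yellow. Then $(0, z - 3) = (0, 3\alpha + 3)$, if empty, is a threat of Yellow.
\end{itemize}
By the symmetry, the other side adds exactly the threats of Red in the rows $y \equiv 4 \pmod 6$, and a threat of Yellow in row $3\beta + 3$ when the $\beta$-key is yellow.

(G3) In the first six words of Table~\ref{tab:local}, neither color in column $3$ produces four equal consecutive letters.

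(G4) Columns $2, \ldots, 5$ of $L_0(z + 2)$ make $(3, z + 2)$ a threat of Yellow.
The same columns of $L_{-1}(z + 5)$ make it a threat of Red.
Hence whoever fills $(3, z + 1)$ loses on the next move.

Finally, consider the top cell.
It is not a threat by (G2), so filling it preserves (G1).
It shares no line with $(3, z)$ or $(3, z + 1)$, because $3h \geq z + 6$, and the same holds on the other side.
Thus (G2)--(G4) are preserved as well.

The gadget has $15$ columns and $3h + 1$ rows, and it is constructed in time polynomial in $h$.
\end{proof}

\subsection{The \textsf{PSPACE}-completeness for $k \geq 5$}
\label{subsec:k}

For longer lines there is room for plain columns inside the wings, and all threats can be made horizontal.

\begin{theorem}
\label{thm:k}
For every fixed $k \geq 5$, both statements of Theorem~\ref{thm:four} hold for \textsc{Connect-$k$}.
\end{theorem}
\begin{proof}
We again construct the gadgets for Proposition~\ref{prop:reduction}.
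For even $\gamma$, put $z \coloneqq 3\gamma + 3$, so that $z \equiv 3 \pmod 6$.
The wing $H(\gamma)$ has the following columns.
\begin{center}
\begin{tabular}{l|l}
column & contents\\
\hline
$1$ & type B in the rows $y \equiv 1 \pmod 6$, type A elsewhere\\
$2, \ldots, k-2$ & A-columns\\
$k-1$ (key column) & type B below row $z$, empty from row $z$ upward\\
$k$ & type A in rows $z+2$ and $z+3$, type B elsewhere\\
$k+1, \ldots, 2k-3$ & B-columns\\
$2k-2$ & type B in row $z+4$, type A elsewhere\\
$2k-1, 2k$ & A-columns
\end{tabular}
\end{center}
In the gadget, column $-2$ is then a B-column, and column $-1$ has type A exactly in the rows $y \equiv 4 \pmod 6$.
Below the top cell, the regular stones of the shaft have type A in the rows $y \equiv 0, 1, 2 \pmod 6$ and type B in the other rows.

\emph{Diagonal lines.}
The plain columns come in runs of at least two columns of one type.
The runs are separated by one or two other columns, except for the three columns $-1, 0, 1$ in the middle.
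Hence any $k$ consecutive columns include two adjacent plain columns of the same type, unless $k = 5$ and the columns are $-2, \ldots, 2$.
In that case, they include a B-column and an A-column at distance $4$.
By Lemma~\ref{lem:plain}, no diagonal line can become monochromatic.

\emph{Vertical lines.}
In a regular state, no column contains four consecutive stones of alternating types, that is, four consecutive stones of one color.
Hence vertical lines are not monochromatic and create no threats.

\emph{Horizontal lines.}
By Lemma~\ref{lem:plain}, we may discard the lines that meet both columns $-2$ and $2$.
By the symmetry, it remains to examine those within the columns $x \geq -1$, with $\gamma = \alpha$.
Only four ranges of columns avoid meeting plain columns of both types.
\begin{itemize}
\item Columns $-1, \ldots, k - 2$, where type A is required.
The full columns allow this exactly in the rows $y \equiv 4 \pmod 6$.
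There the shaft is empty or has type B, and an empty cell is a threat of Red.
\item Columns $0, \ldots, k - 1$, where type A is required.
The key column can have a stone of type A only in row $z$, and it has one exactly when the key is yellow.
In that case $(0, z)$, if empty, is a threat of Yellow.
In rows $z$ and $z + 1$ the shaft is empty or has type B.
So these lines are not monochromatic, and they create no threat on $(k - 1, z)$ or $(k - 1, z + 1)$.
\item Columns $1, \ldots, k$, where type A is required.
The full columns allow this exactly in rows $z + 2$ and $z + 3$.
So $(k - 1, z + 2)$ is a threat of Yellow, and $(k - 1, z + 3)$ is a threat of Red.
\item Columns $k - 1, \ldots, 2k - 2$, where type B is required.
The full columns allow this exactly in row $z + 4$.
So $(k - 1, z + 4)$ is a threat of Red.
\end{itemize}
The top cell plays no role in this list, since $3h > z + 4$ and $3h \not\equiv 1 \pmod 3$.
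Together with the symmetric list, this proves (G1), (G2), and (G3).

For (G4), let the state be quiet and the key be filled.
If Red fills $(k - 1, z + 1)$, then Yellow wins in row $z + 2$.
If Yellow fills it, then Red fills $(k - 1, z + 2)$, which leaves an available threat of Red in row $z + 3$.
The two new stones have type B, and so would a yellow stone on $(k - 1, z + 3)$.
By the list above, none of these three stones can belong to a monochromatic horizontal line.
A yellow stone on $(k - 1, z + 3)$ would rest on a red one, so it completes no vertical line either.
Hence Yellow has no winning move and must fill $(k - 1, z + 3)$, after which Red wins in row $z + 4$.

The gadget has $4k + 1$ columns and $3h + 1$ rows, and it is constructed in time polynomial in $h$.
\end{proof}

\end{document}
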